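\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\LH}{\mathbb{L}(\mathbb{H}^3)}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\title[Weingarten surfaces in hyperbolic 3-space]
{A short proof of the characterization of Weingarten surfaces in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgiou and Guilfoyle proved that a surface in $\HH$ without umbilic points is Weingarten iff its normal geodesics form a flat surface in the space $\LH$ of oriented geodesics with its neutral K\"ahler metric.

We give a short proof. Regarding geodesics as bivectors, we obtain from one application of the product rule that the connection form of the normal congruence is $d\lambda_1/(\lambda_1-\lambda_2)$, where $\lambda_1,\lambda_2$ are the principal curvatures. This form is closed exactly when the surface is Weingarten.
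\end{abstract}

\maketitle

The oriented geodesics of hyperbolic 3-space $\HH$ form a 4-manifold $\LH$, which carries a natural K\"ahler metric $\G$ of neutral signature \cite{gg1} \cite{salvai}. An oriented surface in $\HH$ therefore acquires a second metric, the one that $\G$ induces on its family of normal geodesics. This paper concerns the curvature of that metric.

A surface is Weingarten \cite{weingarten} when its principal curvatures are functionally dependent, as happens for surfaces of constant mean curvature 1 \cite{bryant} and for flat surfaces \cite{roitman}. Guilfoyle and Klingenberg \cite{gk1} showed that in Euclidean and Lorentzian 3-space this is equivalent to flatness of the normal congruence. Georgiou and Guilfoyle \cite{gg2} proved the same in $\HH$, by a computation in holomorphic coordinates which is divided into cases according to the rank of the congruence. Anciaux \cite{anciaux} extended the result to pseudo-Riemannian space forms. He first studies the extrinsic geometry and curvature of the space of geodesics inside the space of bivectors, and then obtains the result as a corollary of a formula for the second fundamental form of the congruence.

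We give a simpler proof of the theorem of \cite{gg2}:

\vspace{0.2in}

\noindent{\bf Main Theorem}:

{\it
Suppose that $S$ is an oriented surface, $C^4$ immersed in $\HH$, and that $\G$ induces a non-degenerate metric $\G_\Sigma$ on its congruence $\Sigma\subset\LH$ of oriented normal geodesics. Then the Gauss curvature $K$ of $\G_\Sigma$ vanishes identically iff $S$ is Weingarten.
}

\vspace{0.2in}

The null directions of $\G_\Sigma$ are spanned by two explicit decomposable bivectors. Differentiating one and wedging with the other gives the connection form of $\G_\Sigma$, and the theorem follows on taking its exterior derivative. There are no cases or Christoffel symbols, and the Gauss and Codazzi equations are not used. Neither the curvature of $\LH$ nor the second fundamental form of $\Sigma$ is needed. From \cite{gg1} \cite{gg2} we take only definitions.

Our contribution is this derivation of the connection form, Proposition \ref{p:conn}. The setting is known. The pairing of bivectors that we use is that of Pl\"ucker--Klein line geometry. The bivector model of $\LH$, and the fact that the null directions of $\G_\Sigma$ are the principal directions, are in \cite{anciaux}. The vectors $s_i$ below are the curvature spheres of Lie sphere geometry \cite{cecil}. The Euclidean counterpart of the curvature formula (\ref{e:K}) is in \cite[\S 2.2]{gk2}. The Euclidean theorem also has a classical precursor, which we cite from memory: Weingarten's proof of Lie's theorem that the lines of curvature of a Weingarten surface can be found by quadratures rests on the flatness of the quadratic form defining them \cite{bianchi}.

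Section 1 expresses $\G$ in terms of bivectors, and Section 2 finds the metric and connection of a normal congruence. The Main Theorem is proved in Section 3. The last section, which is not needed for the proof, writes down flat coordinates in two examples.

\section{Geometric Background}

Take the upper half-space model of $\HH$, with coordinates $(z,t)\in\C\times\R_+$. An oriented geodesic is specified by its initial point $a$ and its final point $b\neq a$ on the boundary $\C\cup\{\infty\}$. The holomorphic coordinates of \cite[\S1]{gg2} are given by $a=-\mu_1$ and $b=1/\bar\mu_2$, and the neutral K\"ahler metric is the quadratic form
\begin{equation}\label{e:G}
\G=2\operatorname{Im}\frac{d\mu_1\,d\bar\mu_2}{(1+\mu_1\bar\mu_2)^2}
  =2\operatorname{Im}\frac{da\,db}{(a-b)^2}.
\end{equation}

We pass to the hyperboloid model. Give $\R^4=\R\times\C\times\R$ the Lorentz product $\langle\cdot,\cdot\rangle$ for which $(p,w,q)$ has square $|w|^2-pq$. The map
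\[
(z,t)\mapsto x=t^{-1}(1,\,z,\,|z|^2+t^2)
\]
is an isometry onto a sheet of $\langle x,x\rangle=-1$, and the boundary point $z$ corresponds to the null ray through $(1,z,|z|^2)$. The geodesic through $x$ with unit tangent $N$ is $r\mapsto x\cosh r+N\sinh r$. We identify it with the bivector
\[
\gamma=x\wedge N\in\Lambda^2\R^4,
\]
which does not depend on the point $x$ chosen on the geodesic.

Define a non-degenerate symmetric bilinear form on $\Lambda^2\R^4$ by
\[
(v_1\wedge v_2,\;v_3\wedge v_4)=[v_1,v_2,v_3,v_4]:=-\tfrac14\det(v_1,v_2,v_3,v_4),
\]
where the determinant is taken in the coordinates $(p,\operatorname{Re}w,\operatorname{Im}w,q)$. The matrix of $\langle\cdot,\cdot\rangle$ in these coordinates has determinant $-\frac14$, so the bracket of an orthonormal basis is $\pm\frac12$.

\begin{Prop}\label{p:plucker}
The metric $\G$ is the metric induced on $\LH\subset\Lambda^2\R^4$ by the flat metric $(\cdot,\cdot)$.
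\end{Prop}

\begin{proof}
By continuity it suffices to consider finite $a$ and $b$. Put $A=(1,a,|a|^2)$ and $B=(1,b,|b|^2)$. The vectors $x-N$ and $x+N$ are multiples of $A$ and $B$ respectively, with inner product $-2$ and wedge product $2\gamma$. Hence
\[
\gamma=-\frac{A\wedge B}{\langle A,B\rangle}=\frac{2\,A\wedge B}{|a-b|^2}.
\]
A similarity $z\mapsto\alpha z+\beta$ preserves (\ref{e:G}). It extends to an orientation preserving isometry of $\HH$, that is, a Lorentz transformation of determinant 1, so it preserves $(\cdot,\cdot)$ too. We may therefore work at $a=0$, $b=1$.

For a curve through this point, with $\dot a=a_1+ia_2$ and $\dot b=b_1+ib_2$, the velocity $\dot\gamma$ is $2(\dot A\wedge B+A\wedge\dot B)$ plus a multiple of $A\wedge B$. Brackets with a repeated entry vanish, and so
\[
(\dot\gamma,\dot\gamma)=8[\dot A,B,A,\dot B]=2\det(A,B,\dot A,\dot B)
=2\begin{vmatrix}1&0&0&0\\ 1&1&0&1\\ 0&a_1&a_2&0\\ 0&b_1&b_2&2b_1\end{vmatrix}.
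\]
This equals $2(a_1b_2+a_2b_1)=2\operatorname{Im}(\dot a\dot b)$, in agreement with (\ref{e:G}).
\end{proof}

\section{Normal Congruences in $\LH$}

Let $x:S\to\HH\subset\R^4$ be a $C^4$ immersion with unit normal $N$. Its normal congruence $\Sigma$ is parameterized by the $C^3$ map $f=x\wedge N$.

\subsection{The Induced Metric}

The derivatives of $x$ and of $N$ are orthogonal to both $x$ and $N$, so they are tangent to $S$. At a point of $S$ choose orthonormal principal directions $e_1,e_2$, with principal curvatures $\lambda_1,\lambda_2$. After replacing $e_2$ by $-e_2$ if necessary,
\begin{equation}\label{e:frame}
dx(e_i)=e_i,\qquad dN(e_i)=-\lambda_ie_i,\qquad [e_1,x,e_2,N]=\tfrac12.
\end{equation}
Set $s_i=N+\lambda_ix$. Then
\[
E_i:=df(e_i)=e_i\wedge N-\lambda_i\,x\wedge e_i=e_i\wedge s_i .
\]
These two bivectors are linearly independent. Thus $f$ is an immersion, and we use it to identify $S$ locally with $\Sigma$.

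\begin{Prop}\label{p:metric}
The metric $\G_\Sigma$ is given by
\[
(E_1,E_1)=(E_2,E_2)=0,\qquad (E_1,E_2)=\tfrac12(\lambda_1-\lambda_2).
\]
In particular, it is non-degenerate exactly where $\lambda_1\neq\lambda_2$, and there it is Lorentz.
\end{Prop}

\begin{proof}
Apply Proposition \ref{p:plucker}. We have $[e_i,s_i,e_i,s_i]=0$, while $s_1=s_2+(\lambda_1-\lambda_2)x$ gives $[e_1,s_1,e_2,s_2]=(\lambda_1-\lambda_2)[e_1,x,e_2,N]$.
\end{proof}

\subsection{The Induced Connection}

Assume from now on that $\G_\Sigma$ is non-degenerate. The shape operator of $S$ is $C^2$ and has simple eigenvalues, so locally $\lambda_i$, $e_i$ and $E_i$ can be taken to be $C^2$.

Recall that on a non-degenerate submanifold of a pseudo-Euclidean space, the Levi-Civita derivative of a tangent field is the tangential part of its ordinary derivative \cite[Chapter 4]{oneill}. By Proposition \ref{p:plucker}, this applies to the Levi-Civita connection $\nabla$ of $\Sigma\subset\Lambda^2\R^4$.

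\begin{Prop}\label{p:conn}
For every tangent vector $X$,
\[
\nabla_XE_1=\omega(X)E_1,\qquad\text{where}\qquad\omega=\frac{d\lambda_1}{\lambda_1-\lambda_2}.
\]
\end{Prop}

\begin{proof}
Since $E_1$ is null, $\nabla_XE_1$ is orthogonal to $E_1$, and in a Lorentz plane this makes it a multiple of $E_1$. To find the multiple, pair with $E_2$. With a dot for the ordinary derivative along $X$,
\[
(\nabla_XE_1,E_2)=(\dot E_1,E_2)=[\dot e_1,s_1,e_2,s_2]+[e_1,\dot s_1,e_2,s_2].
\]
The first bracket vanishes, because its four entries lie in the 3-dimensional space $e_1^\perp$. In the second, $\dot s_1=\dot\lambda_1x+\dot N+\lambda_1\dot x$, and the last two terms drop out because they lie in the span of $e_1$ and $e_2$. What remains is
\[
\dot\lambda_1[e_1,x,e_2,N]=\tfrac12\dot\lambda_1.
\]
Now divide by $(E_1,E_2)=\frac12(\lambda_1-\lambda_2)$.
\end{proof}

\section{Weingarten Surfaces in $\HH$}

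\begin{Def}
As in \cite{gg2}, we call $S$ {\it Weingarten} when $d\lambda_1\wedge d\lambda_2=0$ throughout $S$.
\end{Def}

\noindent{\bf Main Theorem}:

{\it
Suppose that $S$ is an oriented surface, $C^4$ immersed in $\HH$, and that $\G$ induces a non-degenerate metric $\G_\Sigma$ on its congruence $\Sigma\subset\LH$ of oriented normal geodesics. Then the Gauss curvature $K$ of $\G_\Sigma$ vanishes identically iff $S$ is Weingarten.
}

\begin{proof}
Let $R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$. The form $\omega$ is $C^1$, and Proposition \ref{p:conn} gives
\[
R(X,Y)E_1=d\omega(X,Y)\,E_1,\qquad\qquad
d\omega=-\frac{d\lambda_1\wedge d\lambda_2}{(\lambda_1-\lambda_2)^2}.
\]
On a surface $R(X,Y)Z=K\big((Y,Z)X-(X,Z)Y\big)$, so by Proposition \ref{p:metric} we also have $R(E_1,E_2)E_1=\frac12K(\lambda_1-\lambda_2)E_1$. Therefore, at every point,
\begin{equation}\label{e:K}
K=-\frac{2\,(d\lambda_1\wedge d\lambda_2)(e_1,e_2)}{(\lambda_1-\lambda_2)^3},
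\end{equation}
with $e_1,e_2$ as in (\ref{e:frame}). Thus $K$ and $d\lambda_1\wedge d\lambda_2$ vanish at exactly the same points.
\end{proof}

\section{Examples}

The connection form also supplies flat coordinates for $\G_\Sigma$.

\begin{Cor}
Let $S$ be Weingarten and without umbilic points, and write locally $\omega=d\phi$. Then there are local coordinates $(u,v)$ in which $\G_\Sigma=du\,dv$ and the first fundamental form of $S$ is
\[
I=e^{-2\phi}du^2+\frac{e^{2\phi}}{(\lambda_1-\lambda_2)^2}\,dv^2.
\]
\end{Cor}

\begin{proof}
The null field $e^{-\phi}E_1$ is parallel by Proposition \ref{p:conn}. The null field $e^{\phi}E_2/(\lambda_1-\lambda_2)$ has constant product $\frac12$ with it, and so is parallel as well. Parallel fields commute, and we take these two as $\partial_u$ and $\partial_v$.
\end{proof}

In the following two cases this recovers well-known normal forms. We label the principal curvatures so that $\lambda_1>\lambda_2$.

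\subsection{Flat Surfaces}

Here $\lambda_1\lambda_2=1$. Reversing $N$ if necessary, write $\lambda_1=\coth\psi$ and $\lambda_2=\tanh\psi$ with $\psi>0$. Then we may take $\phi=-\ln\sinh\psi$, and
\[
I=\sinh^2\psi\,du^2+\cosh^2\psi\,dv^2.
\]

\subsection{Surfaces of Constant Mean Curvature}

Here $d\lambda_2=-d\lambda_1$, so we may take $\phi=\frac12\ln(\lambda_1-\lambda_2)$. The flat coordinates of $\G_\Sigma$ are then isothermal on $S$:
\[
I=\frac{du^2+dv^2}{\lambda_1-\lambda_2}.
\]

\end{document}
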